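\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}

\title{Not every countable sober complete lattice has a sober square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miao, Xi, Li and Zhao answered a question of Jung by finding a countable complete lattice whose Scott space is not sober. It was shown later that Scott sobriety can be lost in a product of two dcpos, and even of two complete lattices, but the factors in those examples are uncountable.

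We first characterize the closed subsets of $\Sigma P\times\Sigma Q$ for arbitrary countable dcpos $P$ and $Q$. This gives a necessary and sufficient condition for $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$. We then construct a countable complete lattice $L$ such that $\Sigma L$ is sober and $\Sigma(L\times L)$ is not. Finally, we combine the characterization with the construction to find the exact complexity of Scott sobriety: it is $\bPi^1_2$-complete, both for countable complete lattices and for countable dcpos.
\end{abstract}

\section{Introduction}

A dcpo $P$ is called \emph{sober} when its Scott space $\Sigma P$ is sober. Continuous dcpos have this property \cite{Gierz}. Johnstone \cite{Johnstone} found a dcpo without it, Isbell \cite{Isbell} a complete lattice, and Xu, Xi and Zhao \cite{XXZ} a complete Heyting algebra. In answer to Jung, Miao, Xi, Li and Zhao \cite{MXLZ} produced a non-sober complete lattice that is countable, and derived a distributive one from it. They also proved that $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$ whenever $P$ and $Q$ have countably many non-principal ideals, so that a complete lattice with countably many such ideals is sober.

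Further sufficient conditions are now known in the countable case. Countable frames are sober (Xu \cite{Xu26}). So are countable meet-continuous complete lattices (Xu and Ji \cite{XuJi}) and countable core-compact dcpos (He, Dong and Wang \cite{HDW}).

On the negative side, Miao, Xi, Jia, Li and Zhao \cite{MXJLZ} adapted the example of \cite{MXLZ} to obtain two sober dcpos with a non-sober product. He \cite{He} showed that their lattices of Scott closed sets are sober complete lattices with a non-sober product. All these factors are uncountable, since the construction of \cite{MXJLZ} attaches continuum many disjoint chains to a countable dcpo. This leaves two natural questions.

\begin{problem}\label{p1}
Can a non-sober countable complete lattice be the product of two sober ones?
\end{problem}

\begin{problem}\label{p2}
How complicated must a necessary and sufficient condition for the sobriety of a countable complete lattice be?
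\end{problem}

We answer both. The paper is arranged as follows.

In Section 3 we describe the closed subsets of $\Sigma P\times\Sigma Q$, for countable dcpos $P$ and $Q$, by a closure rule (Theorem \ref{ladder}). It yields an exact criterion for $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$, with no restriction on the number of ideals.

In Section 4 we prove the main result (Theorem \ref{main}): \emph{there is a countable sober complete lattice $L$ such that $L\times L$ is not sober}. This strengthens the answer to Jung's question in \cite{MXLZ}, and it makes the factors in the product theorems of \cite{MXJLZ,He} countable. To our knowledge, no example with countable factors was known even among dcpos.

Two ideas in the construction come from earlier work. Playing a tree against an iterated family of chains, so that two open sets must meet, is the device of \cite{MXLZ}; our links of level $1$ are a version of it. Attaching two different families of chains to one irreducible space is the plan of \cite{MXJLZ}. The new step is to nest the first device three times. The attached chains can then be taken to be branches of countable trees, and all joins exist.

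In Section 5 we show that the sober countable complete lattices form a $\bPi^1_2$-complete set (Theorem \ref{complexity}). The lower bound comes from Section 4. The upper bound needs Section 3, as the definition of sobriety gives only $\bPi^1_3$.

\section{Preliminaries}

We use \cite{Gierz} for domain theory and \cite{Kechris} for descriptive set theory.

A \emph{dcpo} is a poset in which each directed subset has a supremum; directed sets are nonempty. An upper set $U$ of a dcpo $P$ is \emph{Scott open} if it meets every directed set whose supremum lies in $U$. The resulting space is $\Sigma P$. Its closed sets are the lower sets closed under directed suprema, and $\cl$ denotes its closure operator. Products of posets are ordered coordinatewise.

A nonempty subset $A$ of a space is \emph{irreducible} if any two open sets meeting $A$ have a common point in $A$. Closures of irreducible sets are irreducible. A dcpo is sober exactly when each irreducible Scott closed set is \emph{principal}, that is, has a greatest element. A retract of a sober space is sober. By Zorn's lemma, each element of a Scott closed set $C$ lies below a maximal element of $C$.

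Let $\N=\{0,1,\dots\}$. A \emph{word} is a finite sequence of natural numbers. We write $\varepsilon$ for the empty word, $|s|$ for the length of $s$, $s.n$ for $s$ followed by $n$, and $s\sqsubseteq t$ if $s$ is a prefix of $t$. The prefix of length $k$ of $f\in\N^\N$ is $f|k$.

\begin{definition}
A set $S$ of words is \emph{thin} if for every $f\in\N^\N$ some $f|k$ is a prefix of no member of $S$.
\end{definition}

Finite sets and subsets of thin sets are thin.

A subset of a Polish space is $\bPi^1_1$ if it is coanalytic, $\bSi^1_2$ if it is a projection of a $\bPi^1_1$ set, and $\bPi^1_2$ if its complement is $\bSi^1_2$. A $\bPi^1_2$ set is \emph{$\bPi^1_2$-complete} if every $\bPi^1_2$ subset of $2^\N$ is its preimage under a continuous map. A \emph{tree on $2\times2\times\N$} is a set of triples of words of equal length, the first two binary, which is closed under simultaneous restriction. The next lemma is needed only in Section 5.

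\begin{lemma}[{\cite[Sections 25, 32 and 37]{Kechris}}]\label{dst}
\begin{enumerate}
\item[(1)] The class $\bSi^1_2$ contains the analytic and the coanalytic sets. It is closed under countable unions, countable intersections, Borel preimages and projections. No $\bPi^1_2$-complete set is $\bSi^1_2$.
\item[(2)] For every $\bSi^1_2$ set $A\subseteq2^\N$ there is a tree $T$ on $2\times2\times\N$ such that $\alpha\in A$ if and only if, for some $\beta\in2^\N$, the tree
\[
T(\alpha,\beta)=\{t\mid(\alpha|k,\beta|k,t)\in T,\text{ where }k=|t|\}
\]
has no infinite branch.
\end{enumerate}
\end{lemma}

\section{Products of countable dcpos}

Throughout this section, $P$ and $Q$ are nonempty countable dcpos.

\begin{definition}
Let $x\in P$. A set $F\subseteq P\times Q$ is a \emph{left ladder to $x$} if, for all $(a,b)\in F$ and all $z\in P$ with $x\nleq z$,
\[
b\in\cl\{b'\in Q\mid(a',b')\in F\text{ for some }a'\geq a\text{ with }a'\nleq z\}.
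\]
Such a ladder \emph{produces} the pairs $(x,b)$ with $(a,b)\in F$. Right ladders, and the pairs they produce, are defined by exchanging the coordinates. A set $E\subseteq P\times Q$ is \emph{ladder-closed} if it contains every pair produced by a left or right ladder contained in $E$.
\end{definition}

For $W\subseteq P\times Q$ put $W_a=\{b\mid(a,b)\in W\}$ and $W^b=\{a\mid(a,b)\in W\}$. Suppose that all these sections are Scott open. In particular, $W_a$ increases with $a$. Let $\D_x$ be the family of directed sets $D\subseteq P$ with $x\leq\sup D$. For $\D\subseteq\D_x$, call $R\subseteq Q$ \emph{$\D$-small} if every $D\in\D$ has an element $d$ with $R\subseteq W_d$. Subsets and finite unions of $\D$-small sets are $\D$-small.

The following lemma uses the diagonal argument familiar from the normality of regular Lindel\"of spaces; compare also \cite[Lemma 3.1]{MXJLZ}.

\begin{lemma}\label{small}
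Let all sections of $W$ be Scott open, and let $x\in P$.
\begin{enumerate}
\item[(1)] Let $\D\subseteq\D_x$. If $R$ is $\D$-small and each of its points has a $\D$-small open neighborhood, then $R$ is contained in a $\D$-small open set.
\item[(2)] For each $y\in W_x$ there is a $\D_x$-small upper set $R(y)$ that meets every directed set $D'\subseteq Q$ with $y\leq\sup D'$.
\item[(3)] Let $V\subseteq W_x$ be open and let $\D^0,\D^1,\ldots\subseteq\D_x$. Suppose that, for each $n$, every point of $V$ has a $\D^n$-small open neighborhood. Then every point of $V$ has one open neighborhood that is $\D^n$-small for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\{p_i\mid i\in\N\}$ and $Q=\{q_j\mid j\in\N\}$.

(1) We may assume $R=\{r_j\mid j\in\N\}$. Choose a $\D$-small open neighborhood $V_j$ of $r_j$, and shrink it so that $V_j\subseteq W_{p_i}$ whenever $i\leq j$ and $r_j\in W_{p_i}$. Given $D\in\D$, choose $p_i\in D$ with $R\subseteq W_{p_i}$. Then $V_j\subseteq W_{p_i}$ for all $j\geq i$. The set $\bigcup_{j<i}V_j$ is $\D$-small and $D$ is directed, so $\bigcup_jV_j\subseteq W_d$ for some $d\in D$.

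(2) Let $G_j=\bigcap\{W_{p_i}\mid i\leq j,\ y\in W_{p_i}\}$, an open neighborhood of $y$, and put
\[
R(y)=\bigcup\{\ua q_j\cap G_j\mid j\in\N,\ q_j\in W_x\}.
\]
A directed set $D'$ with $y\leq\sup D'$ contains some $q_j\in W_x$. It also meets $G_j$, and therefore meets $\ua q_j\cap G_j$.

Now let $D\in\D_x$. Since $x\in W^y$, there is $p_i\in D\cap W^y$. The terms of $R(y)$ with $j\geq i$ lie in $W_{p_i}$. For each $j<i$ with $q_j\in W_x$, the set $D$ meets $W^{q_j}$, so $\ua q_j\subseteq W_d$ for some $d\in D$. By directedness, one $d\in D$ serves for all terms.

(3) Fix $y\in V$, and let $(y_n)$ list each element of $Q$ infinitely often. We construct increasing $\D_x$-small upper sets $R_n$ and decreasing open sets $V_n$ with $R_n\subseteq V_n$. Start with $R_0=\ua y$ and $V_0=V$. By (1), there is a $\D^n$-small open set $V_{n+1}$ with $R_n\subseteq V_{n+1}\subseteq V_n$. Put
\[
R_{n+1}=R_n\cup(R(y_n)\cap V_{n+1})\quad\text{if }y_n\in R_n,
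\]
and $R_{n+1}=R_n$ otherwise.

The upper set $R=\bigcup_nR_n$ contains $y$ and lies in every $V_n$. Hence it is $\D^n$-small for all $n$. If $D'$ is directed and $\sup D'\in R$, then $\sup D'=y_n\in R_n$ for some $n$. The set $D'$ meets both upper sets $R(y_n)$ and $V_{n+1}$, so it meets $R_{n+1}$. Thus $R$ is open.
\end{proof}

\begin{theorem}\label{ladder}
A set $E\subseteq P\times Q$ is closed in $\Sigma P\times\Sigma Q$ if and only if it is ladder-closed.
\end{theorem}

\begin{proof}
Let $F$ be a left ladder to $x$, let $(a_0,b_0)\in F$, and let $U\times V$ be an open rectangle containing $(x,b_0)$. We show that it meets $F$. If $x$ is the least element, then $U=P$ and we are done. Otherwise, list $P\setminus\ua x$ as $z_0,z_1,\ldots$. Choose recursively $(a_{n+1},b_{n+1})\in F$ with $a_{n+1}\geq a_n$, $a_{n+1}\nleq z_n$ and $b_{n+1}\in V$. The supremum of the $a_n$ is none of the $z_n$, so it lies above $x$. Hence some $(a_n,b_n)$ belongs to $U\times V$. By symmetry, closed sets are ladder-closed.

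Conversely, let $E$ be ladder-closed, with complement $W$. For $D\in\D_x$ and $b\in Q$, the set $D\times\{b\}$ is a left ladder to $x$. This and the symmetric fact show that all sections of $E$ are Scott closed. So Lemma \ref{small} applies to $W$.

\medskip
\noindent\textbf{Claim 1.} For every $x\in P$, each point of $W_x$ has a $\D_x$-small open neighborhood.

Put $\D_{x,a}=\{D\in\D_x\mid D\subseteq\ua a\}$ and
\[
F=\{(a,b)\in P\times W_x\mid b\text{ has no }\D_{x,a}\text{-small open neighborhood}\}.
\]
The open set $W_a$ is $\D_{x,a}$-small, so $F\subseteq E$.

We check that $F$ is a left ladder to $x$. Let $(a,b)\in F$ and $x\nleq z$. Put $A=\{a'\geq a\mid a'\nleq z\}$ and
\[
V=W_x\setminus\cl\{b'\mid(a',b')\in F\text{ for some }a'\in A\}.
\]
Suppose that $b\in V$. By Lemma \ref{small}(3), some open neighborhood of $b$ is $\D_{x,a'}$-small for all $a'\in A$. Each $D\in\D_{x,a}$ contains some $a'\in A$, and then $D\cap\ua a'\in\D_{x,a'}$. So this neighborhood is $\D_{x,a}$-small, contrary to $(a,b)\in F$. Hence $b\notin V$, which is the ladder condition.

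Any $(a,b)\in F$ would now give $(x,b)\in E$, although $b\in W_x$. Thus $F=\emptyset$. By Lemma \ref{small}(3) again, each point of $W_x$ has an open neighborhood that is $\D_{x,a}$-small for all $a\in P$. It is $\D_x$-small, because $D\cap\ua a\in\D_{x,a}$ whenever $a\in D\in\D_x$.

\medskip
\noindent\textbf{Claim 2.} Each $(x,y)\in W$ lies in an open rectangle contained in $W$.

As in \cite{MXLZ}, we enlarge the two sides in turn. Consider quadruples $(S,U,R,V)$ in which $S\subseteq P$ and $R\subseteq Q$ are upper sets, $U\supseteq S$ and $V\supseteq R$ are open, and
\[
(S\times V)\cup(U\times R)\subseteq W.
\]
Begin with $(\ua x,W^y,\ua y,W_x)$. Run through a list in which each element of the disjoint union of $P$ and $Q$ occurs infinitely often.

Suppose that the current element is $x'\in S$. Every member of $\D_{x'}$ meets $U$, so $R$ is $\D_{x'}$-small. Also $R\subseteq W_{x'}$. Claim 1 and Lemma \ref{small}(1) give a $\D_{x'}$-small open set $V'$ with $R\subseteq V'\subseteq V$. The upper set $S'=\{a\in U\mid V'\subseteq W_a\}$ contains $S$ and meets every member of $\D_{x'}$. Pass to $(S',U,R,V')$. If the current element lies in $R$, take the symmetric step. In all other cases, change nothing.

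The increasing unions $S_\infty$ and $R_\infty$ of the sets $S$ and $R$ are Scott open, since each of their points is treated at some step. They satisfy $(x,y)\in S_\infty\times R_\infty\subseteq W$.
\end{proof}

\begin{corollary}\label{criterion}
For countable dcpos $P$ and $Q$, we have $\Sigma(P\times Q)=\Sigma P\times\Sigma Q$ if and only if every pair produced by a ladder lies in the closure of that ladder in $\Sigma(P\times Q)$.
\end{corollary}

\begin{proof}
The condition says that every Scott closed subset of $P\times Q$ is ladder-closed. The product topology is always contained in the Scott topology, so Theorem \ref{ladder} gives the result.
\end{proof}

\begin{remark}
The question of when the two topologies agree on a square is recorded as Problem 3 in \cite{Xu22}. A related criterion is Plewe's game for the spatiality of localic products \cite{Plewe}; see \cite{GL} for a connection with Scott products due to R.~Chen. The moves of that game involve open sets. In Section 5 it matters that a ladder involves only countably many assertions of membership in a closure.
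\end{remark}

\section{A countable sober complete lattice with a non-sober square}

We begin with a countable set $X$ that will index the coatoms of our lattices.

\begin{example}\label{links}
Generate \emph{points} and \emph{links} freely by the following rules. Each link $\lambda$ has a \emph{level} in $\{1,2,3\}$ and two \emph{ends} $x_\lambda,y_\lambda$, which are points.
\begin{itemize}
\item There is an initial point $o$.
\item Each ordered pair $(x,y)$ of points, equal or not, gives a link $[x,y]$ of level $3$ with ends $x,y$.
\item Each link $\lambda$ and word $s\neq\varepsilon$ give new points $a^\lambda_s$ and $b^\lambda_s$, called \emph{points of $\lambda$}. They are equal if $\lambda$ has level $1$, and distinct otherwise.
\item Each link $\lambda$ of level $j>1$ and word $s\neq\varepsilon$ give a link $\lambda/s$ of level $j-1$ with ends $a^\lambda_s,b^\lambda_s$.
\end{itemize}
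The set $X$ of all points is countable. We also write $b^\lambda_\varepsilon=y_\lambda$; this is not a point of $\lambda$.

The links \emph{below} $\lambda$ are those of the form $\lambda/s$ or $(\lambda/s)/t$. Let $Z_\lambda$ consist of the points of $\lambda$ and of the links below it. The sets $Z_{[x,y]}$ partition $X\setminus\{o\}$.

Give $o$ \emph{rank} and \emph{generation} $0$. The points of a link have rank one more than the larger rank of its ends. The members of $Z_{[x,y]}$ have generation one more than the larger generation of $x,y$. The generation of a link is that of its points. A point of generation $n$ has rank at most $3n$.
\end{example}

\begin{example}\label{lattices}
For each link $\lambda$ introduce distinct \emph{tokens}:
\begin{itemize}
\item $p^\lambda_s$ for $s\neq\varepsilon$, \emph{owned} by $x_\lambda$;
\item $q^\lambda_{s,n}$ for all words $s$ and all $n\in\N$, owned by $b^\lambda_s$;
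\item if $\lambda$ has level $2$ or $3$, also $e^\lambda_s$ for $s\neq\varepsilon$, with no owner.
\end{itemize}
Write
\[
p^\lambda[s]=\{p^\lambda_t\mid\varepsilon\neq t\sqsubseteq s\},\quad
e^\lambda[s]=\{e^\lambda_t\mid\varepsilon\neq t\sqsubseteq s\},\quad
q^\lambda[s,n]=\{q^\lambda_{s,m}\mid m\leq n\}.
\]
Assign a finite set $F(z)$ to each point $z$ by $F(o)=\emptyset$ and
\begin{align*}
F(a^\lambda_{s.n})=F(b^\lambda_{s.n})&=p^\lambda[s.n]\cup q^\lambda[s,n]&&\text{at level }1,\\
F(a^\lambda_{s.n})=p^\lambda[s.n],\qquad F(b^\lambda_{s.n})&=e^\lambda[s.n]\cup q^\lambda[s,n]&&\text{at levels }2,3.
\end{align*}
The \emph{block} $B_z$ is the union of $F(z)$ and the set of tokens owned by $z$. Each point owns infinitely many tokens. For $z\neq z'$, the intersection $B_z\cap B_{z'}\subseteq F(z)\cup F(z')$ is finite. A block contains only finitely many $e$-tokens.

For $i\in\{0,2,3\}$, let $\Omega_i$ consist of all $p$-tokens, all $q$-tokens, and the $e$-tokens of the links of level $i$. In particular, $\Omega_0$ has no $e$-tokens. Put $B^i_z=B_z\cap\Omega_i$. For $K\subseteq X$ let
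\[
C_i(K)=\{B^i_z\mid z\in K\}\cup\{A\mid A\text{ is a finite subset of }B^i_z\text{ for some }z\in K\}.
\]
Finally, order $L_i=C_i(X)\cup\{\Omega_i\}$ by inclusion. This family is closed under intersections, so it is a countable complete lattice. The supremum of a subfamily is the least member containing its union.
\end{example}

All the directed suprema we need are controlled by one lemma.

\begin{lemma}\label{limits}
Let $K\subseteq X$ and let $I$ be a set of tokens. Suppose that each finite subset of $I$ lies in some $B_z$ with $z\in K$, but $I$ itself lies in none of these blocks. Then $I$ is infinite, and for some link $\lambda$ one of the following holds:
\begin{enumerate}
\item[(a)] $I\subseteq B_{x_\lambda}$, and $\{s\neq\varepsilon\mid a^\lambda_s\in K\}$ is not thin;
\item[(b)] $I\subseteq B_{b^\lambda_s}$ for a word $s$ such that $b^\lambda_{s.n}\in K$ for infinitely many $n$;
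\item[(c)] $I$ consists of $e$-tokens of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $I$ is infinite. Write it as an increasing union of finite sets $I_k\subseteq B_{z_k}$ with $z_k\in K$. No point occurs infinitely often among the $z_k$, so we may assume that they are distinct. A token has at most one owner. Hence each member of $I$ belongs to $F(z_k)$ for all large $k$.

\emph{Case 1: $I$ contains some $q^\lambda_{s,m}$.} For large $k$ we have $z_k=b^\lambda_{s.n_k}$, with distinct $n_k$. A token lying in all but finitely many $F(z_k)$ is either some $q^\lambda_{s,n}$, or a member of $p^\lambda[s]$ (at level $1$), or a member of $e^\lambda[s]$ (at levels $2,3$). All these belong to the block of $b^\lambda_s$. This includes $s=\varepsilon$, where the last two sets are empty. So (b) holds.

\emph{Case 2: $I$ contains no $q$-token, but contains a $p$-token of $\lambda$.} For large $k$ we have $z_k=a^\lambda_{s_k}$. Hence $I$ consists of $p$-tokens of $\lambda$, and $I\subseteq B_{x_\lambda}$. The index of each of these tokens is a prefix of $s_k$ for all large $k$. The indices therefore form an infinite chain. Its union $f\in\N^\N$ shows that $\{s\mid a^\lambda_s\in K\}$ is not thin. So (a) holds.

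\emph{Case 3: $I$ contains only $e$-tokens.} Any two lie in a common $F(z_k)$, and so come from the same link. This is (c).
\end{proof}

\begin{definition}
Let $U\subseteq K\subseteq X$. We call $U$ \emph{$K$-open at the link $\lambda$} if:
\begin{enumerate}
\item[(O1)] whenever $x_\lambda\in U$, the set $\{s\neq\varepsilon\mid a^\lambda_s\in K\setminus U\}$ is thin;
\item[(O2)] whenever $b^\lambda_s\in U$, where $s=\varepsilon$ is allowed, the set $\{n\mid b^\lambda_{s.n}\in K\setminus U\}$ is finite.
\end{enumerate}
We call $U$ \emph{$K$-open} if it is $K$-open at every link.
\end{definition}

The conditions at $\lambda$ involve only the ends and the points of $\lambda$. They hold if $U$ contains all points of $\lambda$ that lie in $K$. They also hold if $U$ contains no end and no point of $\lambda$.

\begin{lemma}\label{meet}
\begin{enumerate}
\item[(1)] If $\mathcal U$ is Scott open in $L_2\times L_3$, then $\{z\mid(B^2_z,B^3_z)\in\mathcal U\}$ is $X$-open. If $\mathcal U$ is Scott open in $L_0$, then $\{z\mid B^0_z\in\mathcal U\}$ is $X$-open.
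\item[(2)] Let $U,V$ be $X$-open, with $x_\lambda\in U$ and $y_\lambda\in V$. There is $f\in\N^\N$ such that $a^\lambda_{f|k}\in U$ and $b^\lambda_{f|k}\in V$ for all large $k$. The parities of the entries of $f$ can be prescribed arbitrarily.
\item[(3)] Under the hypotheses of (2), $U\cap V\cap Z_\lambda\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be the first set. Suppose that $x=x_\lambda\in U$, and let $f\in\N^\N$. The pairs $(p^\lambda[f|k],p^\lambda[f|k])$ form a chain with supremum $(B^2_x,B^3_x)$. So the $k$th pair lies in $\mathcal U$ for some $k\geq1$, and then $a^\lambda_s\in U$ for all $s\sqsupseteq f|k$. This proves (O1). The chain of pairs $(q^\lambda[s,n],q^\lambda[s,n])$ proves (O2) in the same way. For $L_0$, use one coordinate.

(2) By (O2), we can choose the entries of $f$ successively, with the prescribed parities, so that every $b^\lambda_{f|k}$ lies in $V$. By (O1), $a^\lambda_{f|k}\in U$ for all large $k$.

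(3) By (2), there is $s\neq\varepsilon$ with $a^\lambda_s\in U$ and $b^\lambda_s\in V$. At level $1$ these points coincide. At higher levels they are the ends of $\lambda/s$, and we use induction on the level.
\end{proof}

\begin{lemma}\label{nonsober}
The lattice $L_2\times L_3$ is not sober.
\end{lemma}

\begin{proof}
Any two points are the ends of a link. So $\Delta=\{(B^2_z,B^3_z)\mid z\in X\}$ is irreducible by Lemma \ref{meet}. Its only upper bound is $(\Omega_2,\Omega_3)$. The lower set
\[
\mathcal C=\{(A,A')\in L_2\times L_3\mid A=\emptyset,\text{ or }A'=\emptyset,\text{ or }A\cup A'\subseteq B_z\text{ for some }z\}
\]
contains $\Delta$ and omits that bound. It therefore suffices to show that $\mathcal C$ is closed under directed suprema.

Take a directed subset of $\mathcal C$, and let $I_2\subseteq\Omega_2$ and $I_3\subseteq\Omega_3$ be the unions of its first and second coordinates. If either is empty, the supremum lies in $\mathcal C$. Otherwise, both coordinates are nonempty on a cofinal subset. Hence each finite subset of $I=I_2\cup I_3$ lies in a block.

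If $I$ lay in no block, Lemma \ref{limits} with $K=X$ would show that $I$ consists of $e$-tokens of a single link. That link would have level $2$ because $I_2\neq\emptyset$, and level $3$ because $I_3\neq\emptyset$. So $I\subseteq B_z$ for some $z$, and the supremum lies below $(B^2_z,B^3_z)\in\mathcal C$.
\end{proof}

To prove the factors sober, we translate irreducible closed sets into subsets of $X$.

\begin{lemma}\label{translate}
Let $i\in\{0,2,3\}$, let $C$ be a non-principal irreducible closed subset of $\Sigma L_i$, and put $K=\{z\mid B^i_z\in C\}$. Then:
\begin{enumerate}
\item[(1)] $K$ has at least two points, and any two nonempty $K$-open sets meet;
\item[(2)] for every link $\lambda$ of level $i$, the set $\{s\neq\varepsilon\mid b^\lambda_s\in K\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Omega_i\notin C$. If a maximal element $A$ of $C$ were finite, then $\da A$ and $C\setminus\{A\}$ would be proper closed subsets covering $C$. Hence $C=C_i(K)$, and $K$ has at least two points.

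Let $U$ be $K$-open. We show that $C_i(K\setminus U)$ is Scott closed. Let $I$ be the union of a directed subfamily. Its supremum belongs to $C$, so $I\subseteq B_w$ for some $w\in K$. Suppose that $I$ lies in no $B_z$ with $z\in K\setminus U$. Then $w\in U$, and Lemma \ref{limits} applies to $K\setminus U$. As $I$ is infinite, $B_w$ is the only block containing it. Thus (a) contradicts (O1), and (b) contradicts (O2). Case (c) is impossible, since $B_w$ has only finitely many $e$-tokens. So $I\subseteq B^i_z$ for some $z\in K\setminus U$, as required.

If $U,V$ were disjoint nonempty $K$-open sets, then $C_i(K\setminus U)$ and $C_i(K\setminus V)$ would be proper closed subsets covering $C$.

(2) Otherwise, for some $f\in\N^\N$, all the sets $e^\lambda[f|k]$ belong to $C$. Their union lies in no block, so their supremum is $\Omega_i\notin C$, a contradiction.
\end{proof}

\begin{definition}
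Let $\lambda$ be a link with distinct ends in $K$. We say that $\lambda$ \emph{splits over $K$} if there are disjoint sets $U,V\subseteq K\cap Z_\lambda$ such that $\{x_\lambda\}\cup U$ and $\{y_\lambda\}\cup V$ are both $K$-open at $\lambda$ and at every link below $\lambda$.
\end{definition}

\begin{lemma}\label{separate}
Let $K\subseteq X$ have at least two points. If every link of level $3$ with distinct ends in $K$ splits over $K$, then there are two disjoint nonempty $K$-open sets.
\end{lemma}

\begin{proof}
Let $K_n$ be the set of points of $K$ of generation at most $n$. Fix $n$ such that $K_n$ has at least two points.

\medskip
\noindent\textbf{Claim 1.} There are disjoint nonempty $K_n$-open sets $U_n,V_n$.

Ranks are bounded on $K_n$. Let $w\in K_n$ have the largest rank $r$. Then $w\neq o$, so $w$ is a point of some link $\lambda$. A link with an end of rank $r$ has no points in $K_n$. Hence a subset of $K_n$ consisting of points of $\lambda$ is $K_n$-open as soon as it satisfies (O2) at $\lambda$.

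Suppose that $w=b^\lambda_s$ and that $b^\lambda_{s.m},b^\lambda_{s.m'}\in K_n$ for some $m\neq m'$. Then take
\[
U_n=K_n\cap\{b^\lambda_t\mid s.m\sqsubseteq t\},\qquad
V_n=K_n\cap\{b^\lambda_t\mid s.m'\sqsubseteq t\}.
\]
In every other case $U_n=\{w\}$ is $K_n$-open. So is $V_n=K_n\setminus\{w\}$, whose complement in $K_n$ is finite.

\medskip
\noindent\textbf{Claim 2.} These sets extend to disjoint $K$-open sets.

Suppose that disjoint sets $U_m,V_m\subseteq K_m$ are $K$-open at all links of generation at most $m$. Claim 1 provides them for $m=n$. Treat each link $\lambda$ of level $3$ and generation $m+1$ as follows. If one end lies in $U_m$ and the other in $V_m$, split $\lambda$ and add each part to the set containing the corresponding end. If just one of $U_m,V_m$ contains an end, add all of $K\cap Z_\lambda$ to that set. If neither does, add nothing.

The sets $Z_\lambda$ are pairwise disjoint and consist of points of generation $m+1$. So the resulting sets $U_{m+1},V_{m+1}$ are disjoint and $K$-open at all links of generation at most $m+1$. Later steps do not affect these links. Hence $\bigcup_mU_m$ and $\bigcup_mV_m$ are as required.
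\end{proof}

\begin{lemma}\label{sober}
The lattices $L_2$ and $L_3$ are sober.
\end{lemma}

\begin{proof}
Suppose that $L_i$ is not sober, where $i\in\{2,3\}$, and take $K$ from Lemma \ref{translate}.

\medskip
\noindent\textbf{Claim 1.} Every link $\mu$ of level $i$ with distinct ends in $K$ splits over $K$.

The set $S=\{s\neq\varepsilon\mid b^\mu_s\in K\}$ is thin. Put
\[
V=K\cap\bigcup_{s\in S}\big(\{a^\mu_s,b^\mu_s\}\cup Z_{\mu/s}\big),\qquad U=(K\cap Z_\mu)\setminus V.
\]
At $\mu$, the set $\{x_\mu\}\cup U$ satisfies (O1) because $S$ is thin, and (O2) because it contains no $b^\mu_s$. The set $\{y_\mu\}\cup V$ omits $x_\mu$ and contains every $b^\mu_s\in K$, so it too satisfies both conditions. For each $s\neq\varepsilon$, the set $K\cap(\{a^\mu_s,b^\mu_s\}\cup Z_{\mu/s})$ lies wholly in $U$ or wholly in $V$. So the conditions hold at all links below $\mu$.

\medskip
\noindent\textbf{Claim 2.} Every link $\lambda$ of level $3$ with distinct ends in $K$ splits over $K$.

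For $i=3$ this is Claim 1. Let $i=2$. For $s\neq\varepsilon$, put each $a^\lambda_s\in K$ in $U$ and each $b^\lambda_s\in K$ in $V$. This gives the conditions at $\lambda$. If both ends of $\lambda/s$ lie in $K$, split it by Claim 1 and add the two parts to $U$ and $V$, respectively. If exactly one end lies in $K$, add $K\cap Z_{\lambda/s}$ to the set containing that end. Otherwise add nothing. This gives the conditions below $\lambda$.

\medskip
Now Lemma \ref{separate} contradicts Lemma \ref{translate}(1).
\end{proof}

\begin{theorem}\label{main}
There is a countable complete lattice $L$ such that $\Sigma L$ is sober and $\Sigma(L\times L)$ is not sober.
\end{theorem}

\begin{proof}
Let $L$ be the ordinal sum of disjoint copies of $L_2$ and $L_3$, with $L_2$ below $L_3$. It is a countable complete lattice. Its Scott closed sets are those of $L_2$, together with the sets $L_2\cup A$ for $A$ Scott closed in $L_3$. An irreducible closed set is therefore either irreducible and closed in $L_2$, or equal to $L_2\cup A$ with $A$ irreducible and closed in $L_3$. By Lemma \ref{sober}, $L$ is sober.

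The two inclusions into $L$ preserve directed suprema. So do the retraction onto $L_2$ that sends $L_3$ to the top of $L_2$, and the retraction onto $L_3$ that sends $L_2$ to the bottom of $L_3$. Hence $\Sigma(L_2\times L_3)$ is a retract of $\Sigma(L\times L)$. By Lemma \ref{nonsober}, the latter is not sober.
\end{proof}

\section{The complexity of sobriety}

We regard a partial order on $\N$ as a point of $2^{\N\times\N}$. The dcpos and the complete lattices then form $\bPi^1_1$ sets.

\begin{lemma}\label{upper}
The sober dcpos on $\N$ form a $\bPi^1_2$ set.
\end{lemma}

\begin{proof}
Let $P$ range over dcpos on $\N$. We use the closure properties in Lemma \ref{dst}(1).

First, $b\in\cl Y$ if and only if there is a well-ordered set $H\ni b$ such that each member of $H$ belongs to $Y$ or lies below the supremum of a directed set of earlier members. Indeed, such an $H$ lies in $\cl Y$ by induction. Conversely, $\cl Y$ is generated from $Y$ by transfinite iteration of this rule, and we can order its elements first by their stage and then as natural numbers. Being a well-order is a $\bPi^1_1$ condition. So the relation $b\in\cl Y$ is $\bSi^1_2$ in $(P,Y,b)$.

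It follows that ``$F$ is a left ladder to $x$'' is $\bSi^1_2$ in $(P,F,x)$, and likewise for right ladders.

Next let $C\subseteq P$ and $\Delta_C=\{(c,c)\mid c\in C\}$. A nonempty $C$ is irreducible exactly when $C\times C$ lies in the closure of $\Delta_C$ in $\Sigma P\times\Sigma P$. By Theorem \ref{ladder}, this closure is the least ladder-closed set containing $\Delta_C$. As before, it contains $C\times C$ if and only if there is a well-ordered set of pairs, containing $C\times C$, in which each pair belongs to $\Delta_C$ or is produced by a ladder of earlier pairs. So irreducibility is $\bSi^1_2$ in $(P,C)$.

Being Scott closed is $\bPi^1_1$, and having no greatest element is Borel. Projecting along $C$, we find that the non-sober dcpos form a $\bSi^1_2$ set. Its complement within the dcpos is $\bPi^1_2$.
\end{proof}

\begin{lemma}\label{lower}
For every $\bSi^1_2$ set $A\subseteq2^\N$ there is a continuous map $\alpha\mapsto M_\alpha$ from $2^\N$ to the complete lattices on $\N$ such that $M_\alpha$ is non-sober if and only if $\alpha\in A$.
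\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{dst}(2). For a word $s$, let $\bar s$ be the binary word of its parities. Call a word $s$ of length $k$ \emph{$\alpha$-alive} if $(\alpha|k,\bar s,t)\in T$ for some $t$ with $t\leq s$ entrywise. Prefixes of $\alpha$-alive words are $\alpha$-alive.

For $\alpha,\beta\in2^\N$, let $X(\alpha,\beta)$ be the least subset of $X$ that contains $o$ and obeys the following rule. If it contains both ends of a link $\lambda$ of level $3$, and $s\neq\varepsilon$ is a word such that $\bar s$ is a prefix of $\beta$, then it contains $a^\lambda_s$ and $b^\lambda_s$; if moreover $s$ is not $\alpha$-alive, it also contains $Z_{\lambda/s}$. For every link $\mu$, this set has the property:
\begin{itemize}
\item[$(*)$] if it contains a point of $\mu$, it contains both ends of $\mu$; and if it contains $b^\mu_{s.n}$, it contains $b^\mu_s$.
\end{itemize}
By induction on generation, whether a given point $z$ lies in $X(\alpha,\beta)$ depends on only finitely many digits of $\alpha$ and $\beta$. Also, for fixed $\alpha$, the set $O_z=\{\beta\mid z\in X(\alpha,\beta)\}$ is either empty or a \emph{cylinder}, that is, the set of all extensions of one binary word.

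Put $X(\alpha)=\bigcup_\beta X(\alpha,\beta)$ and
\[
M_\alpha=C_0(X(\alpha))\cup\{\Omega_0\}.
\]
This family is closed under intersections, so it is a countably infinite complete lattice. To place it on $\N$, fix a list of all pairs $(z,G)$ with $G\in C_0(\{z\})$. Enumerate $\Omega_0$ first, followed by the sets $G$ with $z\in X(\alpha)$, omitting repetitions. Each term is determined by finitely many digits of $\alpha$. So the induced order on $\N$ depends continuously on $\alpha$.

The set $X(\alpha)$ also satisfies $(*)$, and $\Omega_0$ has no $e$-tokens. Hence none of the alternatives of Lemma \ref{limits} can occur for $K=X(\alpha)$ and $I\subseteq\Omega_0$. This shows that $C_0(X(\alpha))$ is Scott closed in $L_0$. The proper Scott closed subsets of $M_\alpha$ are therefore exactly the Scott closed subsets of $L_0$ contained in $C_0(X(\alpha))$.

\medskip
\noindent\textbf{Claim 1.} If $\alpha\in A$, then $M_\alpha$ is not sober.

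Choose $\beta$ such that $T(\alpha,\beta)$ has no infinite branch, and put $K=X(\alpha,\beta)$. Let $U,V$ be $X$-open, with $x\in U\cap K$ and $y\in V\cap K$. Apply Lemma \ref{meet}(2) to $\lambda=[x,y]$, prescribing the parities $\beta$, to obtain $f$. If every $f|k$ were $\alpha$-alive, the words of $T(\alpha,\beta)$ bounded entrywise by $f$ would form an infinite, finitely branching tree. K\"onig's lemma excludes this.

So, for large $k$, the word $s=f|k$ is not $\alpha$-alive, and $a^\lambda_s\in U$, $b^\lambda_s\in V$. By Lemma \ref{meet}(3), $U\cap V$ meets $Z_{\lambda/s}\subseteq K$. By Lemma \ref{meet}(1), the set $\{B^0_z\mid z\in K\}$ is irreducible in $\Sigma L_0$. Its closure lies in $C_0(X(\alpha))$ and contains two distinct coatoms, so it is not principal.

\medskip
\noindent\textbf{Claim 2.} If $\alpha\notin A$, then $M_\alpha$ is sober.

Otherwise, Lemma \ref{translate} gives $K\subseteq X(\alpha)$, with at least two points, such that any two nonempty $K$-open sets meet. For $w\in K$, the set $\{z\in K\mid O_z\subseteq O_w\}$ contains $w$ and is $K$-open by $(*)$. Thus the cylinders $O_w$, $w\in K$, meet pairwise, and so they form a chain. By compactness they have a common element $\beta$. Hence $K\subseteq X(\alpha,\beta)$.

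Since $\alpha\notin A$, the tree $T(\alpha,\beta)$ has an infinite branch $g$. Let $S$ be the set of words $s$ with $s(j)\geq g(j)$ for all $j<|s|$. For a link $\lambda$ of level $3$ with distinct ends in $K$, put
\[
V=K\cap\{b^\lambda_s\mid\varepsilon\neq s\in S\},\qquad U=(K\cap Z_\lambda)\setminus V.
\]
We check that these sets split $\lambda$. Every $a^\lambda_s\in K$ lies in $U$, which gives (O1) at $\lambda$. If $s\in S$, then $s.n\in S$ for all large $n$; if $s\notin S$, then no $s.n$ lies in $S$. As $\varepsilon\in S$, this gives (O2) at $\lambda$ for both sides.

Now fix $s\neq\varepsilon$. If $b^\lambda_s\in V$, then $\bar s$ is a prefix of $\beta$, and $g$ shows that $s$ is $\alpha$-alive. In that case $K\cap Z_{\lambda/s}=\emptyset$. If $b^\lambda_s\notin V$, then $K\cap(\{a^\lambda_s,b^\lambda_s\}\cup Z_{\lambda/s})\subseteq U$. Either way, the conditions hold at $\lambda/s$ and at the links below it.

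So $\lambda$ splits over $K$, and Lemma \ref{separate} gives a contradiction.
\end{proof}

\begin{theorem}\label{complexity}
The sober complete lattices on $\N$ form a $\bPi^1_2$-complete set. So do the sober dcpos on $\N$.
\end{theorem}

\begin{proof}
Both sets are $\bPi^1_2$ by Lemma \ref{upper}. For completeness, apply Lemma \ref{lower} to the complement of a given $\bPi^1_2$ set.
\end{proof}

\begin{corollary}
No $\bSi^1_2$ condition characterizes sobriety among countable complete lattices. In particular, no analytic or coanalytic condition does so, and neither does any countable list of forbidden subposets or sublattices.
\end{corollary}

\begin{proof}
Use Theorem \ref{complexity} and Lemma \ref{dst}(1). Containing a copy of a member of a fixed countable list is an analytic condition.
\end{proof}

\section{Conclusions}

Theorem \ref{main} answers Problem \ref{p1}: a non-sober countable complete lattice can even be the square of a sober one. Theorem \ref{complexity} answers Problem \ref{p2} with matching upper and lower bounds. The upper bound rests on Theorem \ref{ladder}, which also gives an exact criterion for the Scott topology and the product topology to agree on a product of two countable dcpos.

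The lattice in Theorem \ref{main} cannot be made meet-continuous, since its square would then be sober by \cite{XuJi}. Our lattices are not distributive, whereas the uncountable factors in \cite{He} are. We do not know whether Theorems \ref{main} and \ref{complexity} hold for countable distributive complete lattices.

\end{document}
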